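\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\model{\vDash}
\newcommand\fii{\varphi}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\vc[1]{\bar{#1}}
\newcommand\bez{\smallsetminus}
\newcommand\sset{\subseteq}
\newcommand\num[1]{\underline{#1}}
\newcommand\ec{\mathit{EC}}
\newcommand\tprf{\mathit{REP}_{\mathrm{PRF}}}
\newcommand\N{\mathbb N}
\DeclareMathOperator\dist{Dist}
\renewcommand\theenumi{\textup{(\roman{enumi})}}
\renewcommand\labelenumi{\theenumi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Recursive functions, linear orders, and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
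\maketitle

\begin{abstract}
Je\v r\'abek proved that no consistent existential theory interprets Robinson's theory~$R$, and hence that a theory
can represent all partial recursive functions without interpreting~$R$. We give a short proof by symmetry: in the
model completion of the empty theory, two tuples of the same type can each be swapped with a common third tuple, and
this excludes infinite linear orders. The proof needs neither Ramsey's theorem nor classification theory. By a
separate argument, we also shorten the proof of his theorem on realizing asymmetric relations.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two standard ways of showing that a theory is essentially undecidable go back to Tarski, Mostowski, and
Robinson~\cite{tmr}. One can represent the recursive functions in the theory, or one can interpret the weak
arithmetic~$R$ in it. The second method works because $R$ itself represents all partial recursive functions, and $R$
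says so little else that one may expect the two methods to have the same scope.
\begin{Que}\label{que}
Is $R$ interpretable in every theory in which all partial recursive functions are representable?
\end{Que}
Je\v r\'abek~\cite{jer} showed that it is not. Quantifier-free axioms suffice to represent the partial recursive
functions, whereas $R$ has no interpretation in any consistent theory with existential axioms. His idea, which we
keep, is to pass to the model completion $\ec_L$ of the empty $L$-theory. This theory has quantifier elimination, and
it is consistent with every consistent existential $L$-theory. What remains is to show that its models do not
interpret models of~$R$.

We know of three ways to do this, all of which place $\ec_L$ in Shelah's hierarchy of strong order properties.
\begin{itemize}
\item Je\v r\'abek~\cite[Thm.~5.1]{jer} obtains $\mathrm{NSOP_3}$. He applies Ramsey's theorem to quadruples, builds
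a congruence on a set of terms by a case analysis, and realizes it using an explicit description of resultants.
\item Kruckman and Ramsey~\cite{kr}, and independently Je\v r\'abek, obtain $\mathrm{NSOP_1}$. They prove an
independence theorem and invoke a criterion of Chernikov and Ramsey~\cite{cr}.
\item Mutchnik~\cite[\S4]{mut} shows that the generic theory of a function satisfies Conant's axioms for free
amalgamation. Conant~\cite[Thm.~4.4]{con}, following Patel, derives $\mathrm{NSOP_4}$ from these axioms by extracting
an indiscernible sequence of algebraically closed sets, amalgamating over one of its terms, and then shrinking the
base of the amalgam.
\end{itemize}

These arguments all exclude \emph{partial} orders with infinite chains. Our point is that it suffices to exclude
\emph{linear} orders, and that this is much easier. A large linear order contains elements $a<b$ of the same type,
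simply because the number of types is bounded. We adjoin one more element~$c$ in such a way that one involution
exchanges $a$ with~$c$, and another exchanges $b$ with~$c$. A linear order cannot distinguish elements that can be
exchanged, so we have a contradiction. It does not matter how the substructures generated by $a$ and~$b$ overlap or
interact, and this is why no homogeneous set or indiscernible sequence is needed.

The ingredients have clear precedents. The existence of~$\ec_L$ is due to Winkler~\cite{win}; we prove it in
Section~\ref{sec:ec} using flat diagrams, as do Kruckman and Ramsey~\cite[\S3.1]{kr}. The amalgam by which we
adjoin~$c$ is of the kind used by Mutchnik, and the fact that freely amalgamated tuples of the same type can be swapped
appears in Conant~\cite[Lem.~4.3]{con}. Our contribution is the argument with two swaps in Section~\ref{sec:lin}, which
completes the answer to Question~\ref{que}.

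Section~\ref{sec:asym} is not needed for that answer. It gives a shorter proof of \cite[Thm.~5.1]{jer}, which carries
further information about~$\ec_L$.

\section{Preliminaries}\label{sec:prelim}

Languages may have any cardinality, and constants count as nullary function symbols. A bar indicates a finite tuple,
and $\p{\vc a}$ is the substructure generated by~$\vc a$.

\subsection{Interpretations and representation}

We allow interpretations in the same generality as~\cite{jer}: they may be multi-dimensional and piece-wise, use
parameters, and translate equality to an equivalence relation. Accordingly, a structure $M$ \emph{interprets} a
structure~$K$ if $K$ is the quotient of a finite disjoint union of definable sets $X_i\sset M^{d_i}$ (the
\emph{pieces}) by a definable equivalence relation, with definable relations and functions. Parameters are allowed
throughout. If a theory $T$ interprets a theory~$S$, then every model of~$T$ interprets a model of~$S$.

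The theory $\tprf$ has a constant $\num n$ for each $n\in\N$, and a function symbol $\num F$ for each partial
recursive function~$F$. Its axioms are $\num n\ne\num m$ for $n\ne m$, and
\[\num F(\num{n_0},\dots,\num{n_{k-1}})=\num m\qquad\text{whenever }F(n_0,\dots,n_{k-1})=m.\]
It has a model on~$\N$, obtained by extending each $F$ to a total function, and the formula $\num F(\vc x)=y$
represents $F$ in it.

\subsection{The theory $R$}

We take $R$ in the form used in~\cite{jer}, with numerals $\num n=\mathrm{succ}^n(0)$. Its axioms are the addition
and multiplication tables for numerals, which we will not use, and the sentences
\begin{equation}\label{eq:r}
\forall x\,\Bigl(x<\num n\leftrightarrow\bigvee_{i<n}x=\num i\Bigr),\qquad n\in\N.
\end{equation}

\begin{Lem}\label{lem:r}
If $M$ interprets a model of~$R$, then some elementary extension of~$M$ interprets an infinite linear order.
\end{Lem}
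\begin{proof}
Let $M$ interpret $K\model R$. The numerals are distinct in~$K$: if $\num i=\num j$ with $i<j$ and $i$ least possible,
then \eqref{eq:r} gives $\num i<\num i$, hence $\num l=\num i$ for some $l<i$, a contradiction. Thus
$\{x\in K:x<\num n\}$ has $n$ elements and is linearly ordered by~$<$. Let $U$ be a nonprincipal ultrafilter on~$\N$.
The ultrapower $M^U$ interprets~$K^U$, and by \L o\'s's theorem, the elements of $K^U$ below $(\num n)_{n\in\N}/U$
form an infinite definable set linearly ordered by~$<$.
\end{proof}

\subsection{Model theory}

We write $\vc a\equiv_{\vc u}\vc b$ if $\vc a$ and~$\vc b$ have the same complete type over~$\vc u$. In a model of a
theory with quantifier elimination, this holds iff there is an isomorphism $\p{\vc u\vc a}\to\p{\vc u\vc b}$ taking
$\vc u\vc a$ to~$\vc u\vc b$.

We use the textbook test for quantifier elimination~\cite[Thm.~3.2.5]{tz}. A theory $T$ has quantifier elimination
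provided that for all $M,N\model T$ with a common (possibly empty) substructure~$A$, all $\vc a\in A$, and all
quantifier-free~$\theta$, if $M\model\exists y\,\theta(\vc a,y)$, then $N\model\exists y\,\theta(\vc a,y)$.

\section{The model completion}\label{sec:ec}

Fix a language~$L$, and think of an $L$-structure as a collection of tables. An \emph{entry} over a set~$X$ is an
expression
\[F(\vc a)=b,\qquad P(\vc a),\qquad\text{or}\qquad\neg P(\vc a),\]
where $F\in L$ is a function symbol, $P\in L$ is a relation symbol, and $\vc a,b\in X$. The coordinates of~$\vc a$ are
its \emph{arguments}. A set of entries is \emph{coherent} if no two of its members have the same symbol and the same
tuple of arguments. Every coherent set over a nonempty~$X$ holds in some structure with domain~$X$, as we may fill in
the rest of the tables arbitrarily. For $W\sset M$, let $\Delta_M(W)$ be the set of entries over~$W$ true in~$M$.
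Induction on terms gives:

\begin{Obs}\label{obs}
Let $\theta$ be quantifier-free, $M\model\theta(\vc a)$, and let $W\sset M$ contain $\vc a$ and the values
at~$\vc a$ of all subterms of~$\theta$. If an injection $g\colon W\to N$ preserves those entries of $\Delta_M(W)$
whose symbols occur in~$\theta$, then $N\model\theta(g(\vc a))$.\qed
\end{Obs}

\begin{Def}
Let $\dist(\vc x)$ say that the coordinates of~$\vc x$ are pairwise distinct. The theory $\ec_L$ has the axiom
\[\forall\vc x\,\Bigl(\dist(\vc x)\to\exists\vc y\,\Bigl(\dist(\vc x\vc y)\land\bigwedge\Gamma(\vc x,\vc y)\Bigr)\Bigr)\]
for each finite coherent set $\Gamma$ of entries over the variables $\vc x\vc y$ such that every entry of~$\Gamma$ has
an argument among~$\vc y$.
\end{Def}

\begin{Thm}[Winkler]\label{thm:ec}
Every $L$-structure extends to a model of~$\ec_L$, and $\ec_L$ has quantifier elimination. That is, $\ec_L$ is the
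model completion of the empty $L$-theory.
\end{Thm}
\begin{proof}
Given~$M$, adjoin a tuple $\vc b$ of new elements for each axiom and each tuple $\vc a$ of distinct elements of~$M$ of
the appropriate length. The union of $\Delta_M(M)$ with all the sets $\Gamma(\vc a,\vc b)$ is coherent, since every
entry of $\Gamma(\vc a,\vc b)$ has an argument in its own~$\vc b$. Hence it holds in an extension of~$M$. Repeat this
$\omega$ times and take the union.

For quantifier elimination, let $A$ be a common substructure of $M,N\model\ec_L$, and let $M\model\theta(\vc a,b)$,
where $\vc a\in A$ and $\theta$ is quantifier-free. Let $W$ consist of $\vc a$, $b$, and the values of the subterms
of~$\theta$. Consider the finitely many entries of $\Delta_M(W)$ whose symbols occur in~$\theta$. An axiom of~$\ec_L$
provides an injection $g\colon W\to N$ that fixes $W\cap A$ pointwise and preserves those entries that have an
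argument outside~$A$. The other entries lie entirely in the substructure~$A$, so $g$ preserves them too. By
Observation~\ref{obs}, $N\model\theta(\vc a,g(b))$.
\end{proof}

\section{Linear orders in $\ec_L$}\label{sec:lin}

The main theorem rests on the following construction.

\begin{Lem}\label{lem:swap}
Let $M\model\ec_L$, and let $\vc a\equiv_{\vc u}\vc b$ in~$M$, with $\vc u$ nonempty. Then there is a tuple $\vc c$
in an elementary extension of~$M$ such that
\[\vc a\vc c\equiv_{\vc u}\vc c\vc a\qquad\text{and}\qquad\vc b\vc c\equiv_{\vc u}\vc c\vc b.\]
\end{Lem}
\begin{proof}
Put $C=\p{\vc u}$, $A=\p{\vc u\vc a}$, and $B=\p{\vc u\vc b}$. Take an isomorphism $f\colon A\to D$ that fixes $C$
pointwise, where $D\cap M=C$, and put $\vc c=f(\vc a)$. Call a tuple from $M\cup D$ \emph{mixed} if it meets both
$M\bez C$ and $D\bez C$. We make $M\cup D$ a structure extending $M$ and~$D$ by declaring that on mixed tuples, all
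relations are false, and all functions take the value $u_0\in C$. Extend this structure to $N\model\ec_L$. Then
$M\preceq N$ by quantifier elimination.

A tuple from $A\cup D$ lies in~$A$, lies in~$D$, or is mixed. Thus $A\cup D$ is a substructure of~$N$. The
involution $f\cup f^{-1}$ is an automorphism of this substructure: it is an isomorphism on each of $A$ and~$D$, takes
mixed tuples to mixed tuples, and fixes~$u_0$. It fixes $\vc u$ and exchanges $\vc a$ with~$\vc c$, so
$\vc a\vc c\equiv_{\vc u}\vc c\vc a$ by quantifier elimination.

Since $\vc a\equiv_{\vc u}\vc b$, there is also an isomorphism $B\to D$ that fixes $C$ pointwise and takes $\vc b$
to~$\vc c$. The same argument applied to $B\cup D$ gives $\vc b\vc c\equiv_{\vc u}\vc c\vc b$.
\end{proof}

\begin{Thm}\label{thm:lin}
No model of~$\ec_L$ interprets an infinite linear order.
\end{Thm}
\begin{proof}
Suppose that $M\model\ec_L$ does. One of the pieces represents infinitely many elements, so we have a set
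$X\sset M^d$ and a total preorder $\le$ on~$X$ with infinitely many equivalence classes, both definable over a
nonempty tuple~$\vc u$. By compactness, we may pass to an elementary extension in which there are more than
$2^{\lh L+\aleph_0}$ classes. This exceeds the number of types over~$\vc u$, hence there are $\vc a,\vc b\in X$ with
$\vc a\equiv_{\vc u}\vc b$ and $\vc b\nleq\vc a$.

Take $\vc c$ from Lemma~\ref{lem:swap}. As $\vc a\vc c\equiv_{\vc u}\vc c\vc a$, the tuple $\vc c$ satisfies the
definition of~$X$, and $\vc a\le\vc c$ iff $\vc c\le\vc a$. By totality, both inequalities hold. The same applies to
$\vc b$ and~$\vc c$. Thus $\vc b\le\vc c\le\vc a$, a contradiction.
\end{proof}

We can now answer Question~\ref{que}.

\begin{Cor}[Je\v r\'abek]\label{cor:main}
No consistent theory axiomatized by existential sentences interprets~$R$. In particular, $R$ is not interpretable
in~$\tprf$, although all partial recursive functions are representable there.
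\end{Cor}
\begin{proof}
Let $T$ be such a theory in a language~$L$. Extend a model of~$T$ to a model $M\model\ec_L$. Existential sentences are
preserved by extensions, so $M\model T$. By Lemma~\ref{lem:r} and Theorem~\ref{thm:lin}, $M$ interprets no model
of~$R$.
\end{proof}

\section{Asymmetric relations in $\ec_L$}\label{sec:asym}

In~\cite{jer}, Corollary~\ref{cor:main} is deduced from the theorem below, which also implies that $\ec_L$ is
$\mathrm{NSOP_3}$ and that $(\ec_L)^{\mathrm{eq}}$ eliminates~$\exists^\infty$. We prove it by gluing copies of a
single edge, in the spirit of the amalgamation arguments of \cite[Lem.~5.8]{jer} and \cite[Thm.~4.4]{con}. Elements
that belong to an edge but to neither of its endpoints are never identified with anything else, and this removes the
need to construct a congruence.

\begin{Thm}[Je\v r\'abek]\label{thm:asym}
For each $L$-formula $\fii(\vc z,\vc x,\vc y)$, with $\vc x$ and~$\vc y$ of equal length, there is $n\in\N$ for which
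the following holds. Suppose that $M\model\ec_L$, and $M\model\fii(\vc u,\vc a_i,\vc a_j)$ for all $i<j<n$. Let $E$ be
an asymmetric relation on a finite set~$V$. Then there are $\vc d_v\in M$, $v\in V$, such that
$M\model\fii(\vc u,\vc d_v,\vc d_w)$ for all $(v,w)\in E$.
\end{Thm}
\begin{proof}
We may assume that $\fii$ is quantifier-free. We may then assume that $L$ is finite, as $\ec_{L'}\sset\ec_L$ for
$L'\sset L$. Let $k$ be the number of subterms of~$\fii$, counting all of $\vc z\vc x\vc y$ among them. Let $S_0$ be
the set of variables $\vc z\vc x$, and
\[S_{r+1}=S_r\cup\{F(\vc t):F\in L,\ \vc t\in S_r\},\qquad S=S_{2k+1}.\]
We abbreviate $t^M(\vc u,\vc a)$ as $t(\vc a)$, and $\Delta_M$ as~$\Delta$.

\medskip\noindent\emph{Choosing an edge.}
Consider the atomic formulas whose terms are of the form $t(\vc z,\vc x)$ or $t(\vc z,\vc y)$ with $t\in S$. Colour
each pair $i<j$ by the set of these formulas true of $\vc u\vc a_i\vc a_j$. The number of colours is bounded in terms
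of~$\fii$, so by Ramsey's theorem, some $n$ depending only on~$\fii$ guarantees a monochromatic triangle. Let
$\vc a,\vc b,\vc c$ be its tuples, in order. Then:
\begin{enumerate}
\item\label{it:same} $\vc u\vc a$ and $\vc u\vc b$ satisfy the same atomic formulas with terms from~$S$.
\item\label{it:fix} If $s,t\in S$ and $s(\vc a)=t(\vc b)$, then $s(\vc a)=s(\vc b)$ and $t(\vc a)=t(\vc b)$.
\end{enumerate}
For~\ref{it:same}, compare the colours of $\vc a\vc c$ and $\vc b\vc c$. For~\ref{it:fix}, equality of the three
colours gives $s(\vc a)=t(\vc c)=s(\vc b)$. Hence $s(\vc b)=t(\vc b)$, and \ref{it:same} gives
$t(\vc a)=s(\vc a)=t(\vc b)$.

\medskip\noindent\emph{Choosing its endpoints.}
Put $A_r=\{t(\vc a):t\in S_r\}$ and $B_r=\{t(\vc b):t\in S_r\}$. Let $W$ be the set of values of the subterms of~$\fii$
at $\vc u\vc a\vc b$. As $\lh W\le k$, it meets at most $k$ of the disjoint sets $A_{r+1}\bez A_r$, and at most $k$ of
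the sets $B_{r+1}\bez B_r$. Fix $r\le2k$ for which it meets neither, and put
\[A=A_r,\qquad B=B_r,\qquad C=A\cap B,\qquad X=W\cup A\cup B.\]
By~\ref{it:same}, $t(\vc a)\mapsto t(\vc b)$ defines a bijection $h\colon A\to B$ that takes $\Delta(A)$
onto~$\Delta(B)$. By~\ref{it:fix}, $h$ fixes $C$ pointwise, $B\cap A_{r+1}\sset A$, and $A\cap B_{r+1}\sset B$.
Together with the choice of~$r$, this gives $X\cap A_{r+1}=A$ and $X\cap B_{r+1}=B$. Consequently:
\begin{enumerate}\setcounter{enumi}2
\item\label{it:closed} An entry of $\Delta(X)$ with all arguments in~$A$ belongs to~$\Delta(A)$. The same holds
for~$B$, and hence for~$C$.
\end{enumerate}

\noindent\emph{Gluing.}
We adjoin new elements to~$M$, each labelled by a subset of~$V$; the elements of~$M$ get the label~$\varnothing$. For
$v\in V$, let $f_v$ be an injection on~$A$ that fixes $C$ pointwise and sends $A\bez C$ to new elements
labelled~$\{v\}$. For $e=(v,w)\in E$, let $g_e$ be an injection on~$X$ that agrees with $f_v$ on~$A$, agrees with
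$f_w\circ h^{-1}$ on~$B$, and sends the rest of~$X$ to new elements labelled $\{v,w\}$. This is possible because
$v\ne w$ and $h$ fixes $C$ pointwise.

Label an entry by the union of the labels of its arguments. By~\ref{it:closed}, the entries in the sets
\[\Delta(M),\qquad f_v\bigl(\Delta(A)\bez\Delta(C)\bigr),\qquad
g_{(v,w)}\bigl(\Delta(X)\bez(\Delta(A)\cup\Delta(B))\bigr)\]
have labels exactly $\varnothing$, $\{v\}$, and $\{v,w\}$, respectively. (In the last case, an argument outside~$B$
contributes~$v$, and an argument outside~$A$ contributes~$w$.) Each of these sets is coherent, being an injective image
of a set of true entries. Since $E$ is asymmetric, different sets have different labels, so their union is coherent.
It therefore holds in an extension $N$ of~$M$, which we may take to be a model of~$\ec_L$.

Each $f_v$ preserves all of $\Delta(A)$, as it fixes $\Delta(C)\sset\Delta(M)$. Hence each $g_e$ preserves
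$\Delta(A)$ and~$\Delta(B)$, and thus all of~$\Delta(X)$. We have $\vc u\in C$ and $h(\vc a)=\vc b$, so
Observation~\ref{obs} gives
\[N\model\fii(\vc u,f_v(\vc a),f_w(\vc a))\qquad\text{for all }(v,w)\in E.\]
As $M\preceq N$ and $V$ is finite, the required tuples exist in~$M$.
\end{proof}

\section{Conclusion}

Once quantifier elimination is available, the separation of representability of recursive functions from
interpretability of~$R$ comes down to counting types and exhibiting two involutions. The finer results
of~\cite{jer,kr}, such as $\mathrm{NSOP_1}$ and weak elimination of imaginaries, play no part in it, and we have not
reproved them.

\end{document}
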